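# Computing Minimum-Link Paths among Polygonal Obstacles in Õ(n + h²) Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Connecting two points by an obstacle-avoiding path with as few line segments as possible is a classical problem in computational geometry. Inside a simple polygon it can be solved in linear time. For polygons with holes, the best known bound goes back to Mitchell, Rote, and Woeginger (1992). It is near-linear in the size of the visibility graph, which can be quadratic even with a single hole. We show that the quadratic term can be confined to the number of holes. Given two points in a polygonal domain with $n$ vertices and $h$ holes, we compute a minimum-link path between them, exactly and deterministically, in $O(n\alpha(n)\log^2 n+h^2\log^{O(1)}n)$ time. This has the following consequences.

1. The problem is solvable in near-linear time when $h=O(\sqrt n)$, and in strongly subquadratic time whenever $h=O(n^{1-\epsilon})$ for a constant $\epsilon>0$.

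2. The problem is known to be 3SUM-hard on domains with a linear number of holes. Our result shows that polynomially fewer holes cannot force quadratic time.

Our algorithm brings the corridor technique for Euclidean shortest paths to the link metric. It rests on the fact that all shadow edges that matter extend edges of locally shortest paths, and that these paths start from at most two points per obstacle in each round of illumination.

## 1 Introduction

The number of segments of a path is, after its length, the most studied measure of its cost. Minimizing it is well understood in simple polygons [5, 8, 17]. Holes make the problem harder, and whether it can then be solved in subquadratic time is Problem 22 of The Open Problems Project [4]. The known hard instances have a linear number of holes, while the known upper bound is quadratic already for one hole. This leaves open whether the quadratic cost is due to the vertices or to the holes. We show that it is due to the holes.

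### 1.1 The Geometric Setting and Our Results

Let $P$ be a closed, bounded, connected polygonal region with $n$ vertices and $h$ holes. Its boundary $\partial P$ consists of $h+1$ disjoint simple polygons. The *obstacles* are the closed holes and the closed exterior. Two points *see* each other if the segment joining them lies in $P$. Given $s,t\in P$, a *minimum-link path* is a polygonal path in $P$ from $s$ to $t$ with the fewest segments.

We assume that no three among $s$, $t$, and the vertices are collinear. No such assumption is made about the points that the algorithm constructs. We use the real RAM, as the earlier algorithms do; see [10] for the bit complexity of these paths.

We compute a minimum-link path in $O(n\alpha(n)\log^2 n+h^2\log^{O(1)}n)$ time, where $\alpha$ is the inverse Ackermann function (Theorem 1).

The guiding idea is the one used by Chen and Wang [2] for Euclidean shortest paths among curved obstacles, building on Kapoor, Maheshwari, and Mitchell [11]. The free space is cut into $O(h)$ corridors, so that all long-range interaction takes place among $O(h)$ convex chains. One pays $O(h^2)$ for their common tangents, and a global argument charges the remaining work to pieces of the boundary, a constant number of times each.

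This idea does not apply directly to the link metric. A minimum-link path may bend deep inside a pocket that no shortest path visits, and its bends are not vertices of $P$. There is thus no fixed graph to search. We overcome this by attaching a few new convex chains to the corridor structure in each round.

### 1.2 Previous Work

For a simple polygon, Suri [17] gave a linear-time algorithm based on successive windows. Ghosh [5] derived the windows from edges of the Euclidean shortest path. Hershberger and Snoeyink [8] used the universal cover to find a minimum-link path in a prescribed homotopy class, but the number of classes to be tried can be exponential in $h$.

For domains with holes, Mitchell, Rote, and Woeginger [15] obtained $O(E\alpha(n)\log^2n)$ time, where $E=O(n^2)$ is the size of the visibility graph. To our knowledge, only logarithmic factors have been saved since. We borrow their framework: illuminate the domain in stages, keep only the dark region containing $t$, and find that region as a single face of an arrangement. Their bound remains the better one when $E$ is much smaller than $h^2$.

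Mitchell, Polishchuk, and Sysikaski [13] proved the problem 3SUM-hard and gave a subquadratic $O(\sqrt h)$-approximation. By their reduction, a bound of $\tilde O(n+h^c)$ with $1\le c<2$ would solve 3SUM on $m$ numbers in $\tilde O(m^c)$ time.

Bounds linear in $n$ are known for other metrics. Euclidean shortest paths can be found in $O(n+h^2\log n)$ time [11], in $O(n+h\log^{1+\epsilon}h+k)$ time with $k=O(h^2)$ [2], and in $O(n+h\log h)$ time [1, 18]. The last bound also holds for rectilinear minimum-link paths in rectilinear domains [1, 14]. We know of no comparable result for links of arbitrary orientation.

## 2 An Overview of Our Algorithm

Let $L_k$ be the set of points that can be reached from $s$ with at most $k$ links, so $L_0=\{s\}$. As long as $t\notin L_k$, the *dark region* $D_k$ is the component of $P\setminus L_k$ containing $t$. Its *frontier* is $F_k=\overline{D_k}\cap L_k$.

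A *chord* is a maximal segment contained in $P$. A *fence for stage $k$* is a finite set $S$ of chords, all contained in $L_k$, such that $D_k$ is the component of $P\setminus\bigcup S$ containing $t$. In stage $k$, the algorithm either discovers that $t\in L_k$ or computes a fence $S_k$.

The first step, in Section 3, builds the corridor structure. It lets us list candidates for the edges of all locally shortest paths from a given point to $t$.

The second step, in Section 4, turns a fence into the boundary of the dark region. It also identifies at most two *terminals* on each obstacle, and provides a test of whether a segment is illuminated from the frontier.

The third step, in Section 5, computes the next fence by following illuminated edges of locally shortest paths from the terminals. All stages together examine $O(n+h^2)$ segments. The correctness of this step depends on a key lemma (Lemma 6), proved in Section 6.

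We use four published tools, in versions that accept degeneracies such as concurrent segments.

- **(T1)** After $O(n+h^2\log^{O(1)}h)$ preprocessing time, a ray-shooting query in $P$ takes $O(\log n)$ time [3].
- **(T2)** A face of an arrangement of $N$ segments has $O(N\alpha(N))$ edges [16]. The face containing a given point can be computed in $O(N\alpha(N)\log^2N)$ time [9].
- **(T3)** A connected plane straight-line graph of size $N$ can be maintained under subdividing an edge, attaching an edge to a vertex, and inserting an edge across a face. Each update, point location, and ray-shooting query takes $O(\log^2N)$ time [6].
- **(T4)** In a triangulated simple polygon, the shortest path map of a point and the region weakly visible from an edge can be computed in linear time [7].

## 3 The Corridor Structure

### 3.1 Preliminaries

We call a locally shortest path *taut*. Its *turning points* are its two ends and its bends. Its *legs* are the segments between consecutive turning points.

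Let $U$ be a simply connected surface glued from plane triangles whose corners all lie on the boundary of $U$. We will take $U$ to be a simple polygon or the universal cover of a bounded polygonal region. Any two points $p,q\in U$ are joined by exactly one taut path $\gamma(p,q)$ [8].

At a boundary point $v$, the directions leading into $U$ form an interval, which we parametrize by angle in either orientation. For $p\ne v$, let $\theta_v(p)$ be the initial direction of $\gamma(v,p)$. The concatenation of $\gamma(p,v)$ and $\gamma(v,q)$ is taut if and only if $|\theta_v(p)-\theta_v(q)|\ge\pi$. It bends at $v$ if the inequality is strict.

For a direction $\theta$ in the interior of the interval, the *cut* $c_v(\theta)$ is the closed segment from $v$ in direction $\theta$ to the next boundary point.

**Observation 1.** *If $\theta_v(p)<\theta<\theta_v(q)$, then $c_v(\theta)$ contains neither $p$ nor $q$, and it meets every path from $p$ to $q$.*

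**Proof.** The cut divides $U$ into two parts. The paths $\gamma(v,p)$ and $\gamma(v,q)$ start in different parts. Neither returns to the cut, because taut paths are unique. □

**Observation 2.** *Let $\sigma$ be a boundary arc that does not contain $v$, and let $y\in\sigma$. Then some end $z$ of $\sigma$ satisfies $\theta_v(z)\ge\theta_v(y)$.*

**Proof.** Otherwise, choose $\theta<\theta_v(y)$ larger than the directions of both ends. By Observation 1, both subarcs from $y$ to the ends meet $c_v(\theta)$. The cut has only one boundary point besides $v$. That point lies on both subarcs and hence is $y$, contradicting Observation 1. □

**Lemma 1.** *Suppose $\gamma(p,q)$ bends at $v$, and $q$ lies on a boundary edge $d$ with $v\notin d$. Then, for some endpoint $a$ of $d$, the path $\gamma(p,a)$ begins with $\gamma(p,v)$ and bends at $v$.*

**Proof.** Orient the angles so that $\theta_v(q)>\theta_v(p)+\pi$. Observation 2 gives an endpoint $a$ with $\theta_v(a)\ge\theta_v(q)$. □

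### 3.2 Cells and Funnels

We triangulate $P$ and repeatedly delete nodes of degree one from the dual graph, as in [2, 11]. At most $2h$ nodes of degree three survive. Their triangles are the *junctions*, and the sides of the junctions are the *doors*. If $h=1$, there is no junction, and we take one diagonal on the surviving cycle as the only door.

Cutting along the doors divides $P$ into $O(h+1)$ *cells*, namely the junctions and the corridors between them. Each cell is a simple polygon that has at most three doors and meets at most three obstacles. A corridor may touch itself at a door or at a door endpoint, in which case we treat the two occurrences as distinct. The sizes $|K|$ of the cells $K$ sum to $O(n)$. We write $\gamma_K$ for taut paths in $K$.

The *anchors* of $K$ are the endpoints of its doors, together with $t$ if $t\in K$. Using (T4), we compute in each cell the shortest path map of each anchor and the region weakly visible from each door. We prepare these and the triangulation for point location. All of this takes $O(n\log n)$ time.

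Consider a point $c\in K$ and a door $d=ab$ of $K$. The paths $\gamma_K(c,a)$ and $\gamma_K(c,b)$ coincide up to a point $o$, the *apex*. They then continue as two convex chains, the *sides* of the funnel, which lie in the triangle $oab$. For every $q\in d$, the path $\gamma_K(c,q)$ passes through $o$. It then follows a possibly empty part of one side and leaves along a tangent to $q$ [7, 12].

We associate at most four convex polygons, called *shapes*, with the pair $(c,d)$:

- the convex hull of each side;
- the single point $o$;
- if $o\neq c$, the single point at which the last leg of $\gamma_K(c,o)$ starts.

They can be computed in $O(|K|)$ time. The description of the funnel gives the following.

**Observation 3.** *If $uq$ is the last leg of $\gamma_K(c,q)$ and $q\in d$, then $u$ is a vertex of a shape of $(c,d)$, and the line $uq$ supports that shape.*

A shape is *fixed* if $c$ is an anchor. There are $O(h)$ fixed shapes, and we store their vertices in arrays.

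We next define a set $T(c,d)$ of directed segments. Take each shape $X$ of $(c,d)$ that is not contained in the line of $d$. It lies in one closed half-plane bounded by that line. For each fixed shape $Y$, let $Y'$ be the convex hull of the vertices of $Y$ lying strictly on the other side. If $Y'$ is nonempty, then $X$ and $Y'$ are disjoint and have at most four common supporting lines. For each such line, we put into $T(c,d)$ every segment $uv$ on it that leads from a vertex $u$ of $X$ to a vertex $v$ of $Y'$.

The vertices of $Y'$ are consecutive on $Y$, so $Y'$ and the supporting lines can be found by binary search in $O(\log^2n)$ time. Hence $T(c,d)$ has $O(h)$ segments and is computed in $O(|K|+h\log^2n)$ time. Some of these segments may leave $P$.

**Lemma 2.** *Let $uv$ be a leg of a taut path in $P$ from a point $z$ to $t$. Then, for some cell $K$ containing $u$, one of the following holds.*

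*(a) The segment $uv$ is the first leg of $\gamma_K(u,a)$ for an anchor $a$ of $K$.*

*(b) The segment $uv$ meets a door $d$ of $K$ at a point $q$ with $uq\subseteq K$, and $uv\in T(c,d)$. Here $c$ is either an anchor of $K$, or $c=z$ and $z\in K$.*

**Proof.** The universal cover of $P$ consists of copies of cells, glued along doors in the pattern of a tree. Lift the path, and take a shortest sequence of adjacent copies from one containing $z$ to one containing $t$. The path traverses these copies in order and is taut within each. Note that $v$ is either $t$ or a vertex of $P$.

Suppose first that some copy $K$ in the sequence contains both $u$ and $v$. If $v$ is an anchor of $K$, then (a) holds with $a=v$. Otherwise $v$ is a bend lying on no door of $K$. The path then continues in $K$ until it reaches $t$ or a door. In the former case, (a) holds with $a=t$. In the latter, (a) follows from Lemma 1.

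Now suppose that no copy contains both. Let $K$ be the last copy containing $u$, and let $K'$ be the first containing $v$. The leg leaves $K$ at a point $q$ of a door $d$ and enters $K'$ at a point $q'$ of a door $d'$. Moreover, $u\notin d$ and $v\notin d'$.

We claim that $uq$ is the last leg of $\gamma_K(c,q)$ for some $c$ as in (b). If $u$ is an anchor, take $c=u$. If $K$ is the first copy, take $c=z$. Otherwise, follow the path backward from $q$. It bends at $u$ and reaches the door through which it entered $K$, so Lemma 1 provides an endpoint $c$ of that door.

In the same way, $vq'$ is the last leg of $\gamma_{K'}(c',q')$ for an anchor $c'$ of $K'$. By Observation 3, the line $uv$ supports a shape $X$ of $(c,d)$ at $u$ and a fixed shape $Y$ at $v$.

The leg is not collinear with $d$. If it were, general position would force $v$ to be an endpoint of $d$, and then $v\in K$. Hence $u$ and $v$ lie strictly on opposite sides of the line of $d$. Thus $v$ is a vertex of $Y'$, and $uv\in T(c,d)$. □

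## 4 Maintaining the Dark Region

Each $L_k$ is compact and connected. Every point of $P$ sees a neighborhood of itself in $P$, so $L_{k-1}$ lies in the relative interior of $L_k$. Consequently,

$$\overline{D_k}\cap L_{k-1}=\emptyset\qquad(k\ge1).\tag{1}$$

There are $O(n)$ stages, since $t$ can be reached by using one link per triangle. Throughout this section, $k\ge1$ and $t\notin L_k$.

### 4.1 The Terminals

Suppose an obstacle $O$ meets $L_k$. A *gap* of $O$ is a component of $\partial O\setminus L_k$ that is contained in $D_k$. The *terminals of stage $k$* are the endpoints of all gaps. If there is no gap, we choose one arbitrary point of $F_k$ as the only terminal. In either case, the terminals lie in $F_k$.

**Lemma 3.** *In each stage, an obstacle has at most one gap, and so each cell contains $O(1)$ terminals. No point is a terminal of two stages, and all stages together have $O(n)$ terminals.*

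**Proof.** Suppose $p$ and $p'$ lie in different gaps of $O$. Join them by one arc through $D_k\cap\operatorname{int}P$ and by another through the interior of $O$. These form a Jordan curve disjoint from $L_k$. The two arcs of $\partial O$ between $p$ and $p'$ lie on different sides of the curve, and each contains a point of $L_k$. This contradicts the connectedness of $L_k$.

By (1), a terminal of stage $k$ lies in $L_k\setminus L_{k-1}$, so its stage is unique. An edge of $P$ containing it lies in $L_{k+1}$, and hence contains no terminal of a stage after $k+1$. Each edge therefore carries at most four gap endpoints overall. There is at most one other terminal per stage. □

### 4.2 Computing the Boundary

Let $\Omega_k$ be the union of $D_k\cap\operatorname{int}P$ and all obstacles whose entire boundary lies in $D_k$. This is a connected open set, and its boundary consists of $F_k$ and the gaps.

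**Lemma 4.** *The boundary of $\Omega_k$ is a single closed walk. Given a fence $S_k$ of $N$ chords, this walk and the terminals can be computed in $O(N\alpha(n)\log^2n)$ time, provided $N=n^{O(1)}$. The walk is reported as $O(N\alpha(n))$ pieces, each a segment of a chord or an arc of $\partial P$ specified by its ends.*

**Proof.** We work on the sphere. Let $Z$ be the union of $L_k$ and the obstacles meeting it. Let $G$ be the union of the chords of $S_k$ and the boundaries of the obstacles they touch.

The fence covers $F_k$, and every gap ends on $F_k$. Hence $\partial\Omega_k\subseteq G\subseteq Z$. Since $\Omega_k$ avoids $Z$, it is the component containing $t$ in the complement of $G$, and also in the complement of $Z$. As $Z$ is compact and connected, $\Omega_k$ is simply connected. Its boundary is thus one closed walk.

To find the walk, we compute by (T2) the face $f$ containing $t$ in the arrangement of the chords alone. Since $\Omega_k\subseteq f$, we may discard the parts of the chords that are not on $\partial f$.

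The *contacts* of a chord are its two ends and the at most two vertices of $P$ on it. We sort the $O(N)$ contacts along the obstacles and along $\partial f$. Each arc of $\partial P$ between consecutive contacts becomes one abstract edge. If it lies on a chord, it is stored only once. Sorting the edges around each contact gives a plane graph of size $O(N\alpha(n))$ in which $\Omega_k$ is a face.

It remains to find one point of that face's boundary. Since $s\notin\Omega_k$, the segment from $t$ to $s$ meets $G$. Its first point $q_k$ on $G$ lies on $\partial\Omega_k$. We precompute, once and in $O(n)$ time, the first point of each obstacle on this segment. Then $q_k$ is found in $O(N)$ time, and we trace the walk from there. □

### 4.3 Testing a Segment

A directed segment $uv$ is *illuminated from $F_k$* if there is a point $y\in F_k$ such that $u\in yv$ and $yv\subseteq\overline{D_k}$. We allow $y=u$.

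**Lemma 5.** *Suppose the fences $S_1,\dots,S_k$ are known and have total size $M=n^{O(1)}$. A directed segment $uv$ can be tested in $O(\log^2n)$ time with the following guarantees.*

*(a) If $uv$ is illuminated from $F_k$, it is accepted.*

*(b) If $uv$ is accepted, then it lies in $P$. The test returns its chord, and a point where that chord meets a chord of $S_1\cup\dots\cup S_k$.*

*Maintaining the data structure over all stages takes $O((n+M\alpha(n))\log^2n)$ time.*

**Proof.** We use (T3) to maintain a connected plane graph $\Gamma$ that contains $\partial\Omega_k$ and is disjoint from $\Omega_k$. Every vertex and edge of $\Gamma$ lying on a frontier is *marked* with a fence chord containing it. Initially $\Gamma=\partial\Omega_1$.

Since $\Omega_{k+1}\subseteq\Omega_k$, the walk $\partial\Omega_{k+1}$ does not cross $\Gamma$. Moreover, it lies in $\overline{D_{k+1}}\subseteq D_k$. If it touches an obstacle that occurred on an earlier walk, its part on that obstacle lies in an earlier gap and is already in $\Gamma$.

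We start at such a part and go around the walk. We insert and mark the frontier pieces. We insert arcs of new obstacles edge by edge. For an arc that is already present, we only subdivide $\Gamma$ at its ends.

If the walk touches no earlier obstacle, it is disjoint from $\Gamma$ and all its edges are new. In that case we first insert a *connector*, which runs from $q_k$ toward $t$ up to its first point on the new walk. We find that point by scanning the new edges. The connector does not enter $\Omega_{k+1}$.

Each obstacle is new only once, so there are $O(n+M\alpha(n))$ updates in total.

To test $uv$, we first use (T1) to check that $uv\subseteq P$ and to find its chord. This takes $O(1)$ queries, as a line contains at most two vertices. We then move from $u$ along the chord, away from $v$, by ray shooting in $\Gamma$. At each point of $\Gamma$ that we meet, including $u$ itself, we act as follows:

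- if the point is marked, we accept;
- if it is an unmarked point of $\partial P$, we continue;
- otherwise, we reject.

Where the chord runs along an edge of $\Gamma$, we move to the next vertex. We also reject if the chord ends without acceptance. All connectors lie on the line $st$, and the chord contains at most two vertices of $P$. So we continue only $O(1)$ times.

Guarantee (b) is immediate. For (a), the motion stays in $\overline{D_k}$ until it reaches $F_k$. Every point of $\Gamma$ in $\overline{D_k}$ lies on $\partial\Omega_k$, and hence is marked or lies on $\partial P$. So no rejection occurs first. □

## 5 Computing the Fences

The following criterion will identify our sets of chords as fences. Call $x$ an *entry point of $L_k$* if $x$ is not a vertex of $P$ and some path in $P$ from $t$ to $x$ meets $L_k$ exactly at $x$.

**Observation 4.** *Let $k\ge1$ and $t\notin L_k$. A finite set $S$ of chords contained in $L_k$ is a fence if it covers all entry points of $L_k$.*

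**Proof.** Let $D\supseteq D_k$ be the component of $P\setminus\bigcup S$ containing $t$. If $D\ne D_k$, then $D$ meets $L_k$. Since $D$ is relatively open and $L_k$ has no isolated points, they share a point that is not a vertex. Removing the vertices does not disconnect $D$. Hence some path in $D$ leads from $t$ to $L_k$ and avoids the vertices. Its first point in $L_k$ is an uncovered entry point. □

### 5.1 The First Stage

If $s$ sees $t$, we are done. Otherwise, let $S_1$ consist of the chords through $s$ and the vertices that $s$ sees. We find them by (T1) in $O(n\log n)$ time.

Let $x$ be an entry point of $L_1$. If the segment $sx$ contained no vertex, then $s$ would see a neighborhood of $x$ in $P$, which is impossible. So $S_1$ covers $x$, and $S_1$ is a fence.

### 5.2 Conducting a Later Stage

Stage $k+1$ starts with $S_{k+1}=\emptyset$ and a queue containing the terminals of stage $k$. While the queue is nonempty, we remove a point $u$ and *expand* it. This means doing the following for every cell $K$ that contains $u$.

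1. For each anchor $a\ne u$ of $K$, *propose* the first leg of $\gamma_K(u,a)$.

2. For each door $d$ of $K$ that $u$ sees within $K$, *request* the pair $(K,d)$. The pair is *opened* if this is its first request in the current stage and it was requested in fewer than four earlier stages. To open it, propose all segments of $T(c,d)$, where $c$ ranges over the anchors of $K$ and the terminals of stage $k$ in $K$.

Each proposed segment $uv$ is tested by Lemma 5. If it is accepted, we add its chord to $S_{k+1}$ and say that $v$ is *reached*. If $v=t$, the algorithm stops. Otherwise, $v$ joins the queue if this is the first time it is reached in the current stage and it was reached in fewer than two earlier stages.

By Lemma 5(b), every chord of $S_{k+1}$ meets $L_k$ and hence lies in $L_{k+1}$. In particular, every point reached or expanded in stage $j$ lies in $L_j$.

The following **key lemma** shows that this search looks in the right places.

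**Lemma 6.** *Let $k\ge1$ and $t\notin L_k$, and suppose stage $k$ has a fence.*

*(a) If $t\in L_{k+1}$, then some taut path of $P$ from a terminal of stage $k$ to $t$ has all its legs illuminated from $F_k$.*

*(b) If $t\notin L_{k+1}$ and $x$ is an entry point of $L_{k+1}$, then some taut path of $P$ from a terminal of stage $k$ to $t$ has a leg whose chord contains $x$. This leg and all earlier legs are illuminated from $F_k$.*

We prove it in Section 6, and first draw the consequences.

**Lemma 7.** *If $t\in L_{k+1}$, then stage $k+1$ reaches $t$. Otherwise, $S_{k+1}$ is a fence.*

**Proof.** Consider a taut path from a terminal $z$ to $t$ whose first $m$ legs are illuminated from $F_k$. We show by induction that all $m$ legs are accepted, unless the algorithm has already stopped at $t$.

Let $uv$ be one of these legs, and assume that the earlier ones are accepted. We first check that $u$ is expanded. This is clear if $u=z$. Otherwise $u$ is reached in stage $k+1$. Since $u\in\overline{D_k}$, we have $u\notin L_{k-1}$ by (1). So the only earlier stage in which $u$ can have been reached is stage $k$. Hence $u$ joins the queue.

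Now apply Lemma 2. In case (a), the expansion of $u$ proposes $uv$.

In case (b), the expansion requests $(K,d)$. Suppose this pair was also requested in a stage $j\le k$. Then a point of $L_j$ sees a point of $d$, so $d\subseteq L_{j+2}$. But the leg meets $d$ at a point $q\in\overline{D_k}$, and $q\notin L_{k-1}$ by (1). Hence $j\ge k-2$, and there are at most three such stages. The pair is therefore opened in stage $k+1$, and $uv$ is proposed.

In both cases, $uv$ is accepted by Lemma 5(a). The claim now follows from Lemma 6 and Observation 4. □

### 5.3 The Time Complexity

**Lemma 8.** *All stages together propose $O(n+h^2)$ segments. Generating them takes $O(n\log n+h^2\log^2n)$ time.*

**Proof.** A vertex is expanded at most twice after being reached, and at most once as a terminal. The vertices have $O(n)$ occurrences in cells. By Lemma 3, there are $O(n)$ other terminals, each lying in at most two cells.

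Apart from openings, expanding a point in one cell takes $O(1)$ point locations and makes $O(1)$ proposals. This accounts for $O(n)$ proposals and $O(n\log n)$ time.

Each of the $O(h)$ pairs $(K,d)$ is opened at most four times. By Lemma 3, an opening involves $O(1)$ points $c$. It thus makes $O(h)$ proposals in $O(|K|+h\log^2n)$ time. Each cell has at most three doors, so summing over the pairs gives the stated bounds. □

## 6 The Proof of Lemma 6

Cut $P$ along the fence of stage $k$, and keep the piece containing $t$. This is a compact polygonal surface. One of its boundary cycles is the walk of Lemma 4, and any others are boundaries of obstacles disjoint from $L_k$. Let $U$ be its universal cover, and fix a lift of $t$. We use the same letters for points of $U$ and their projections, all of which lie in $\overline{D_k}$.

Chords pass straight through the interior points of $P$. Hence an angle of $U$ can exceed $\pi$ only at a vertex of $P$, and it is then part of the angle of $P$ there. It follows that taut paths of $U$ project to taut paths of $P$.

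Call a point of $U$ *lit* if it projects into $L_k$. The lit points lie on the boundary of $U$ and project into $F_k$. A connected component of the lit points is of one of two kinds:

- an arc whose ends are endpoints of gaps, and hence terminals;
- a whole boundary component of $U$.

In the second case there is no gap, and the component contains a lift of the single chosen terminal.

### 6.1 Illuminated Legs

**Lemma 9.** *Let $\sigma$ be a lit boundary arc from $y$ to $z$, and let $yw$ be a straight segment in $U$. Then every leg of $\gamma(z,w)$ is illuminated from $F_k$.*

**Proof.** The first leg starts at the lit point $z$, so it is illuminated.

Consider a later leg $uv$. Extend it backward beyond $u$ by a cut $c$. Since $\gamma(z,w)$ bends at $u$, the direction of $c$ lies strictly between $\theta_u(w)$ and $\theta_u(z)$. By Observation 1, the path consisting of $wy$ and $\sigma$ meets $c$ at some point $r$.

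If $r\in\sigma$, then $r$ is lit and $u\in rv$, as required.

Otherwise $r\in wy$. The path $\gamma(w,u)$ followed by $ur$ is taut, so it coincides with the segment $wr$. The leg $uv$ then lies on $yw$ and points toward $w$, so it is illuminated from $y$. □

Part (a) of Lemma 6 follows at once. If $t\in L_{k+1}$, take a segment in $P$ from $t$ to $L_k$, and let $y$ be its first point in $L_k$. Lift this segment to $U$. A lit arc leads from $y$ to a terminal $z$, and Lemma 9 applies with $w=t$.

### 6.2 The Main Proof

We now prove part (b). Let $\beta$ be a path from $t$ to $x$ that meets $L_{k+1}$ only at $x$. Since $L_k$ lies in the relative interior of $L_{k+1}$, we have $x\notin L_k$, and so $\beta\subseteq D_k$.

Take a segment in $P$ from $x$ to $L_k$, and let $y$ be its first point in $L_k$. Lift $\beta$ and $xy$ to $U$. The point $y$ is the only lit point of $xy$.

The path $\gamma(y,t)$ has a bend, since otherwise $t\in L_{k+1}$. Let $w$ be its first bend. Write $\theta_0=\theta_w(y)$, and orient the angles at $w$ so that

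$$\theta_w(t)>\theta_0+\pi.$$

**The vertex $w$ lies on $yx$.** The cut $c_w(\theta_0+\pi)$ continues the segment $yw$, so it projects into $L_{k+1}$. By Observation 1, it meets the path formed by $\beta$ and $xy$. As $\beta$ avoids $L_{k+1}$ before $x$, the meeting point $r$ lies on $xy$.

The straight path from $y$ through $w$ to $r$ must coincide with the part of $yx$ from $y$ to $r$. Hence $w\in yx$. Also $w\ne x$, because $w$ is a vertex and $x$ is not. Therefore $w$ is not lit, and

$$\theta_w(x)=\theta_0+\pi.$$

**Choosing a terminal.** There is a lit arc $\sigma$ that contains $y$ and has terminals at both ends. This is clear if the lit component containing $y$ is an arc.

Suppose instead that it is a whole boundary component. The unlit boundary point $w$ shows that the cut surface has a second boundary cycle. The component is therefore an infinite line, on which lifts of the terminal recur in both directions. We take $\sigma$ between two of them.

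Since $w\notin\sigma$, Observation 2 gives an end $z$ of $\sigma$ with $\theta_w(z)\ge\theta_0$.

**The path from $z$ arrives at $w$ along $yw$.** We claim that $\theta_w(z)=\theta_0$. Otherwise, choose $\theta$ with

$$\theta_0<\theta<\theta_w(z)\qquad\text{and}\qquad\theta+\pi<\theta_w(t).$$

By Observation 1, the cut $c_w(\theta)$ meets the part of $\sigma$ between $y$ and $z$. The cut $c_w(\theta+\pi)$ is its straight continuation, and so projects into $L_{k+1}$. On the other hand,

$$\theta_w(x)<\theta+\pi<\theta_w(t).$$

By Observation 1 again, $c_w(\theta+\pi)$ meets $\beta$ at a point other than $x$. This contradicts the choice of $\beta$ and proves the claim.

By the claim, $\gamma(z,w)$ followed by $\gamma(w,t)$ is a taut path that bends at $w$. Its leg ending at $w$ overlaps $yx$, so the chord of that leg contains $x$. By Lemma 9, this leg and all earlier ones are illuminated from $F_k$. This completes the proof of Lemma 6. □

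## 7 Putting the Pieces Together

We build the corridor structure and the ray-shooting structure (T1), and then run the stages. Each stage that does not reach $t$ is followed by the computations of Lemmas 4 and 5. By Lemma 7 and induction, the algorithm stops in the first stage $\ell$ with $t\in L_\ell$.

With each accepted chord, we store the point and the earlier chord returned by its test. Starting from the chord through $t$ and following these pointers, we arrive at a chord of $S_1$, which contains $s$. The stage number decreases at every step. We thus obtain a path with at most $\ell$ links, which is optimal because $t\notin L_{\ell-1}$.

By Lemma 8, there are $O(n+h^2)$ tests, and the fences have total size $O(n+h^2)$. By Lemmas 4, 5, and 8, the stages take $O((n+h^2)\alpha(n)\log^2n)$ time in all. The preprocessing takes $O(n\log n+h^2\log^{O(1)}h)$ time. We have proved the following.

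**Theorem 1.** *Let $P$ be a polygonal domain with $n$ vertices and $h$ holes, and let $s,t\in P$, with no three among $s$, $t$, and the vertices collinear. A minimum-link path from $s$ to $t$ can be computed deterministically in $O(n\alpha(n)\log^2n+h^2\log^{O(1)}n)$ time.*

## 8 Conclusions

We have shown that minimum-link paths can be computed in $\tilde O(n+h^2)$ time, so the quadratic term depends only on the number of holes. The result gives no improvement when $h=\Theta(n)$, where the problem is 3SUM-hard.

Two questions remain. The first is whether the logarithmic factors can be removed from the term in $n$, which would match the linear bound for simple polygons. The second is whether $h^2$ can be replaced by an output-sensitive count of free tangents, as it can for Euclidean shortest paths [2].
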